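\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[english]{babel}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bv}{\boldsymbol{\eta}}
\newcommand{\e}{\operatorname{e}}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{\sc A multiphase hodograph transformation and the nonlinearities to which it applies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a hodograph formula with any number $N$ of phases for equations
$P(D)\phi=Q(D)F(\phi)$ of arbitrary order and dimension. For $N=1$ it is the
formula of Ma\~nas and Mart\'{\i}nez Alonso. For $Q(D)=\partial_t^m$ we
determine all the nonlinearities which allow five or more phases. They are
the quadratic one of the dKP equation, the exponential one of the heavenly
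equation, and $F=\phi\,G(1/\phi)$ with $G$ an exponential polynomial. The
number five cannot be lowered. As an application, we show that two
non-integrable Khokhlov--Zabolotskaya equations with $\nu\geq2$ transverse
variables admit at most four and at most $\nu+1$ phases, and we construct
solutions which attain these bounds.
\end{abstract}

\begin{center}\begin{minipage}{12cm}
\emph{Key words:} Hodograph transformations, hydrodynamic reductions,
heavenly equation, Khokhlov--Zabolotskaya equation.

\emph{2020 MSC:} 35C05, 35L70, 37K10.
\end{minipage}
\end{center}

\section{Introduction}

This paper extends to several phases the hodograph method of Ma\~nas and
Mart\'{\i}nez Alonso \cite{mma} for the equations
\begin{equation}\label{family}
P(D)\phi=Q(D)F(\phi),\qquad D=(\partial_t,\partial_{\bx}),\quad \bx\in\R^n,
\end{equation}
where $P$ and $Q$ are homogeneous polynomials of degree $m$. In \cite{mma} $Q$
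is a monomial and the solutions have one phase, so that they are constant on
hyperplanes. The two equations singled out there, the dispersionless KP (dKP)
equation and the heavenly equation, belong to the subfamily
\begin{equation}\label{sub}
P(D)\phi=\partial_t^mF(\phi).
\end{equation}

For these two equations, solutions with any number of phases follow from
hydrodynamic reductions \cite{gt,fks} and Tsarev's generalized hodograph
method \cite{tsarev}. Ferapontov and Khusnutdinova \cite{fk} use the existence
of a maximal family of reductions as a test of integrability, and the second
order equations \eqref{family} in three variables which pass it are listed in
\cite{fhz}. An equation which fails the test may still have particular
reductions. Some are inherited from an integrable equation in fewer variables
\cite{fk}, and others are double or triple waves like those of gas dynamics
\cite{gh}. Here we ask for just one reduction, and we put no restriction on
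the order or the dimension. A new infinite family of nonlinearities then
appears besides the two integrable ones.

The paper is organized as follows. In \S 2 we prove the $N$-phase formula for
\eqref{family}. In \S 3 we show that the new family completes the list of
nonlinearities for which \eqref{sub} can have five or more phases. For four
phases there is also the cubic nonlinearity, together with one further
candidate family which we leave undecided. In \S 4 we apply these results to
the generalized Khokhlov--Zabolotskaya equation.

\section{The multiphase hodograph transformation}

All functions are analytic and all statements are local. We write
$p(\by)=P(1,\by)$, $q(\by)=Q(1,\by)$, $u=(u_1,\dots,u_N)$,
$\partial_i=\partial/\partial u_i$ and $\phi_i=\partial_i\phi$. Consider the
hydrodynamic system
\begin{equation}\label{flows}
\partial_{\bx}u_i=\by_i(u)\,\partial_tu_i,\qquad i=1,\dots,N,
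\end{equation}
with pairwise distinct $\by_i\in\R^n$. Its flows commute if and only if
\cite{tsarev}
\begin{equation}\label{comm}
\partial_j\by_i=\Gamma_{ij}(\by_j-\by_i),\qquad i\neq j,
\end{equation}
for some scalar functions $\Gamma_{ij}$. In that case \eqref{flows} can be
solved with arbitrary data at $\bx=0$. Substitute $\phi=\phi(u)$ in
\eqref{family} and eliminate the $\bx$-derivatives by \eqref{flows}. The
difference of the two sides becomes a polynomial $\mathcal R$ of weight $m$ in
the $t$-derivatives of $u$, with coefficients depending on $u$. We call
$(\phi,\by_1,\dots,\by_N)$ an \emph{$N$-phase reduction} if \eqref{comm} holds,
$\mathcal R\equiv0$, $\phi_i\neq0$ for all $i$, and $F''(\phi)\neq0$. Every
solution of \eqref{flows} then gives a solution of \eqref{family}.

Our starting point is the system of implicit equations
\begin{equation}\label{hod}
t+\sum_{j=1}^NS_j=a\,S_i',\qquad i=1,\dots,N,
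\end{equation}
where
\[
S_j:=\bx\cdot\bX_j(u_j)+h_j(u_j),\qquad a:=u_1+\dots+u_N .
\]
Here the $\bX_j$ are curves in $\R^n$, the $h_j$ are arbitrary functions, and a
prime denotes the derivative with respect to $u_j$. We work where $a\neq0$ and
all $S_j''\neq0$. Put $\bX:=\sum_j\bX_j$. At a solution, the Jacobian matrix of
\eqref{hod} with respect to $u$ is diagonal, and implicit differentiation gives
\eqref{flows} with
\begin{equation}\label{speeds}
\by_i=\bX-a\bX_i',\qquad \Gamma_{ij}=-1/a .
\end{equation}
We denote by $e_r(c)$ the elementary symmetric polynomials in
$c=(c_1,\dots,c_N)$, with $e_0=1$.

\begin{theorem}\label{t1}
Write $F(\phi)=\phi\,G(1/\phi)$ and $\by(c):=\bX-\sum_jc_j\bX_j'$. Suppose that
\begin{equation}\label{cond}
p(\by(c))=q(\by(c))\sum_{r=0}^N(-1)^rG^{(r)}(a)\,e_r(c)
\quad\text{whenever}\quad\sum_jc_j=a .
\end{equation}
Then $\phi=1/a$, with $u$ determined by \eqref{hod}, solves \eqref{family} for
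all $h_1,\dots,h_N$. If the $\bX_j'$ are distinct and $G''\neq0$, then $\phi$
and \eqref{speeds} form an $N$-phase reduction.
\end{theorem}

\begin{proof}
We represent $\phi$ and $F(\phi)$ as contour integrals, and show that
\eqref{cond} turns the integrand of the equation into a total derivative.

Introduce parameters $\psi_j$, define $u_j(\bx,\psi_j)$ by $S_j'=\psi_j$, and
let $V:=\sum_j(S_j-\psi_ju_j)$. Then
\[
\partial_{\bx}V=\bX,\qquad \frac{\partial V}{\partial\psi_j}=-u_j,\qquad
\partial_{\bx}u_j=-\bX_j'\frac{\partial u_j}{\partial\psi_j}.
\]
Let $\mathcal A$ be the space of polynomials
$f=\sum_\alpha f_\alpha(u)\delta^\alpha$ in new variables
$\delta_1,\dots,\delta_N$. For a parameter $k\ne0$ set
\begin{gather*}
[f]:=\sum_\alpha(k^{-1}\partial_\psi)^\alpha\big(f_\alpha\e^{kV}\big),\qquad
c_j:=u_j+\delta_j,\\
L_j:=1-c_j\partial_j,\qquad L:=L_1\cdots L_N,
\end{gather*}
where $\partial_j$ is taken at fixed $\delta$. The $L_j$ commute. If $g$ does
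not depend on $\delta$, then
\[
[c_jg]=k^{-1}(\partial_jg)\frac{\partial u_j}{\partial\psi_j}\e^{kV}.
\]
Since $[\delta_jf]=k^{-1}\partial_{\psi_j}[f]$, two rules follow for all
$f,g\in\mathcal A$. The first is that $[c_jg]=0$ if $\partial_jg=0$. The second
is that, for each component $x$ of $\bx$ and the corresponding component $X_j$
of $\bX_j$,
\[
k^{-1}\partial_x[f]=\Big[\sum_j(X_jf-c_jg_j)\Big],\qquad\text{where}\quad
\partial_jg_j=X_j'\,\partial_jf .
\]
A direct computation gives
\[
L_j(X_jf-c_jg_j)=(X_j-c_jX_j')L_jf .
\]
Thus $k^{-1}\partial_{\bx}$ acts on $Lf$ as multiplication by $\by(c)$. We also
have $L1=1$ and $LG(a)=\sum_r(-1)^rG^{(r)}(a)e_r(c)$. Hence
\begin{equation}\label{key}
p(k^{-1}\partial_{\bx})[1]-q(k^{-1}\partial_{\bx})[G(a)]=[f]
\end{equation}
for some $f\in\mathcal A$, independent of the $h_j$. By \eqref{cond}, $Lf$
vanishes on the hyperplane $\sum_j\delta_j=0$.

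Fix a point $u^0$ and, for $j=1,\dots,N$ in turn, replace $f$ by
$f-c_j(\partial_jf)|_{u_j=u_j^0}$. This changes neither $[f]$ nor $Lf$, and
afterwards $\partial_jf=0$ at $u_j=u_j^0$ for every $j$. Now fix $\delta$, and
suppose that a function $g$ satisfies $L_jg=0$ and has $\partial_jg=0$ at
$u_j=u_j^0$. Then $\partial_jL_jg=-c_j\partial_j^2g=0$, so $\partial_jg=0$ and
$g=c_j\partial_jg=0$. Applying this to $L_{j+1}\cdots L_Nf$ for
$j=1,\dots,N$, we see that $f$ itself vanishes on the hyperplane. Therefore
$f=(\sum_j\delta_j)\tilde f$ with $\tilde f\in\mathcal A$, and
$[f]=k^{-1}\sum_j\partial_{\psi_j}[\tilde f]$.

Set $\psi_1=\dots=\psi_N=\psi$ in \eqref{key} and multiply by
$k^{m+l}\e^{kt}$, where $l\ge0$ is large enough to clear the negative powers of
$k$. For $K(z)=\e^{kz}$ we obtain
\begin{multline*}
\partial_t^l\Big(P(D)K(t+V)-Q(D)\big(G(a)K(t+V)\big)\Big)\\
=\partial_\psi\sum_rB_r(\bx,\psi)K^{(r)}(t+V),
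\end{multline*}
where the sum is finite and the $B_r$ do not depend on $k$. Since $k$ is
arbitrary, the coefficients of each $K^{(r)}$ on the two sides agree. The
identity therefore holds for every function $K$.

Take $K(z)=-1/z$ and integrate over a small circle around the root $\psi$ of
$t+V=0$. At this root the $u_j$ solve \eqref{hod}, and $\partial_\psi V=-a$. The
residues of $K$ and $G(a)K$ are therefore $1/a=\phi$ and $G(a)/a=F(\phi)$. So
$\partial_t^l\mathcal R=0$ on every solution of \eqref{hod}.

Finally, any curve $u(t)$ with $a\ne0$ and all $\partial_tu_j\neq0$ is the
restriction to $\bx=0$ of such a solution. Indeed, choose $\psi(t)$ with
$\partial_t\psi=1/a$ and define $h_j'(u_j(t))=\psi(t)$. Then
$t+\sum_jh_j-a\psi$ is a constant, which we absorb in $h_1$. Hence
$\partial_t^l\mathcal R$ vanishes identically as a differential polynomial. The
total derivative annihilates only constants, and $\mathcal R$ has positive
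weight, so $\mathcal R\equiv0$.
\end{proof}

\paragraph{Observations}
\begin{enumerate}
\item For $N=1$ the curve $\by=\bX-u\bX'$ is arbitrary. Equation \eqref{hod}
defines a family of hyperplanes and \eqref{cond} reads
$p(\by)=q(\by)F'(\phi)$. This is the result of \cite{mma}.

\item Let $G$ be an \emph{exponential polynomial}, that is, a solution of a
homogeneous linear ODE with constant coefficients. If $f_1,\dots,f_M$ is a
basis of solutions, then for every $N$ there are constants such that
\[
G(u_1+\dots+u_N)=\sum C_{l_1\dots l_N}f_{l_1}(u_1)\cdots f_{l_N}(u_N).
\]
Take $n=NM$ and let $\bX_j$ be the curve $(f_1(u_j),\dots,f_M(u_j))$ in the
$j$-th block of $M$ coordinates. Let $p$ be the multilinear form with
coefficients $C_{l_1\dots l_N}$. Then $p(\by(c))=LG(a)$, which is \eqref{cond}
with $q=1$. Thus, if $G''\not\equiv0$, for every $N$ some equation \eqref{sub}
with $F=\phi\,G(1/\phi)$ has an $N$-phase reduction.

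\item For $G=\e^a$ we find that
\[
\partial_{x_1}\cdots\partial_{x_N}\phi=\partial_t^N\big(\phi\e^{1/\phi}\big)
\]
is solved by $\phi=1/a$, where
\[
t+\sum_j\big(x_j\e^{u_j}+h_j(u_j)\big)=a\big(x_i\e^{u_i}+h_i'(u_i)\big).
\]
For $h_j=0$ this can be solved in terms of the Lambert function $W$:
\[
\frac1\phi=N+N\,W\Big(\frac{t}{N\e\,(x_1\cdots x_N)^{1/N}}\Big).
\]

\item In the variables $(\bx,\psi)$ the phases decouple into simple waves, so
the passage from $t$ to $\psi$ is a reciprocal transformation. Such a
transformation and the ansatz $1/(u_1+\dots+u_N)$ were used by Ferapontov and
Pavlov \cite{fp} for a linearizable reduction of Pleba\'nski's first heavenly
equation.
\end{enumerate}

\section{The admissible nonlinearities}

We now restrict ourselves to \eqref{sub}. Only $F''$ matters, since an affine
part of $F$ can be absorbed in $P$.

\begin{theorem}\label{t2}
Suppose that an equation \eqref{sub}, of any order and dimension, has an
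$N$-phase reduction with $N\geq5$. Then, after a translation of $\phi$, one of
the following holds, with nonzero constants $C$ and $\kappa$:
\begin{enumerate}
\item[\rm I.] $F''=C$;
\item[\rm II.] $F''=C\e^{\kappa\phi}$;
\item[\rm III.] $F''=\phi^{-3}g(1/\phi)$, where $g\not\equiv0$ is an
exponential polynomial, which is constant if $m=2$.
\end{enumerate}
For $N=4$ the only further possibilities are
\begin{enumerate}
\item[\rm IV.] $F''=C\phi$;
\item[\rm V.] $F''=CY''$, where $Y$ solves the Chazy equation
$Y'''=2YY''-3Y'^2$.
\end{enumerate}
Conversely, for suitable $P$, every $F$ of type {\rm I, II} or {\rm III} occurs
for every $N$, and every $F$ of type {\rm IV} occurs for $N=4$.
\end{theorem}

The converse for types I and II is the known fact that the dKP and heavenly
equations have reductions with any number of phases \cite{gt,fks,fhz}. For type
III it is Observation 2 of \S 2, since $F''=\phi^{-3}G''(1/\phi)$. For type IV
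it is proved in \S 4. To prove the direct statement we examine two, three, four
and five phases in turn. We write
\[
s:=F'(\phi),\qquad s_i:=\partial_is,\qquad \theta:=F'''/F''^2 .
\]

\paragraph{Two phases.}
Fix a point $u^0$ and nonzero numbers with $\lambda_1+\lambda_2=1$. Let
$E_i=\exp(\lambda_i(t+\by_i(u^0)\cdot\bx))$ for $i=1,2$. Modulo
$\epsilon_1^2$ and $\epsilon_2^2$, system \eqref{flows} is solved by
\[
u_i=u_i^0+\epsilon_iE_i+\epsilon_1\epsilon_2\,\Gamma_{ij}
\frac{\lambda_i}{\lambda_j}E_1E_2,\qquad\{i,j\}=\{1,2\},
\]
with the other phases constant. Since $\mathcal R\equiv0$, equation \eqref{sub}
holds to the same accuracy. The linear terms give $p(\by_i)=s$, and the term in
$\epsilon_1\epsilon_2$ gives
\[
\frac{p(\lambda_1\by_1+\lambda_2\by_2)-s}{\lambda_1\lambda_2}\,
\big(\lambda_1^2\Gamma_{12}\phi_1+\lambda_1\lambda_2\phi_{12}
+\lambda_2^2\Gamma_{21}\phi_2\big)=F''\phi_1\phi_2 .
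\]
Both factors on the left are polynomials on the line $\lambda_1+\lambda_2=1$,
and their product is a nonzero constant. So both are constant. Hence for each
pair $i\neq j$ there is a function $d_{ij}=d_{ji}\neq0$ such that
\begin{gather}
p(\lambda_i\by_i+\lambda_j\by_j)=s-d_{ij}\lambda_i\lambda_j
\qquad(\lambda_i+\lambda_j=1),\label{edge}\\
\Gamma_{ij}=b_{ij}\phi_j,\qquad\phi_{ij}=2b_{ij}\phi_i\phi_j,\qquad
b_{ij}:=-F''/d_{ij}.\label{gt}
\end{gather}

\paragraph{Three phases.}
By \eqref{edge}, no three of the $\by_i$ are collinear. Cross-differentiation
of \eqref{comm} therefore gives
$\partial_k\Gamma_{ij}=\Gamma_{ij}\Gamma_{jk}+\Gamma_{ik}\Gamma_{kj}
-\Gamma_{ij}\Gamma_{ik}$ for distinct $i,j,k$. By \eqref{gt} this is
\begin{equation}\label{darb}
\partial_kb_{ij}=\phi_k\big(b_{ik}b_{jk}-b_{ij}(b_{ik}+b_{jk})\big),
\end{equation}
or equivalently
\begin{equation}\label{darb2}
\partial_k\log d_{ij}=s_k\Big(\theta+\frac{d_{ij}-d_{ik}-d_{jk}}{d_{ik}d_{jk}}\Big).
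\end{equation}

We can compute the same derivative from \eqref{edge}. In barycentric
coordinates on the plane through $\by_1,\by_2,\by_3$ we have
\[
p=s-\sum_{i<j}d_{ij}\lambda_i\lambda_j+\lambda_1\lambda_2\lambda_3\Pi
\]
for some polynomial $\Pi$. When $u_3$ varies, the point
$\lambda_1\by_1+\lambda_2\by_2$ has its velocity in this plane. By \eqref{comm}
and \eqref{gt}, the barycentric components of that velocity are
\[
s_3\Big(\frac{\lambda_1}{d_{13}},\ \frac{\lambda_2}{d_{23}},\
-\frac{\lambda_1}{d_{13}}-\frac{\lambda_2}{d_{23}}\Big).
\]
Differentiating \eqref{edge} we get, for $\lambda_1+\lambda_2=1$,
\begin{equation}\label{geo}
\frac{\partial_3d_{12}}{s_3}=2+\frac{d_{12}-d_{23}}{d_{13}}
+\frac{d_{12}-d_{13}}{d_{23}}
+\Big(\frac{\lambda_1}{d_{13}}+\frac{\lambda_2}{d_{23}}\Big)\Pi\big|_{\lambda_3=0}.
\end{equation}
The last term cannot depend on $\lambda_1$. So either $\Pi$ vanishes on the
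side $12$, or it is a nonzero constant there and $d_{13}=d_{23}$. In the second
case $\Pi$ is nonzero at a vertex of each of the other two sides, and the same
argument gives $d_{12}=d_{13}=d_{23}$. In the first case, comparison of
\eqref{geo} with \eqref{darb2} gives
\begin{equation}\label{heron}
\theta=\frac{2(d_{12}d_{13}+d_{12}d_{23}+d_{13}d_{23})
-d_{12}^2-d_{13}^2-d_{23}^2}{d_{12}d_{13}d_{23}}.
\end{equation}
By analyticity, \emph{each triple either satisfies \eqref{heron} or is
equilateral}, meaning that its three $d_{ij}$ coincide identically. If $m=2$,
then $\Pi=0$ and \eqref{heron} always holds. By Heron's formula, \eqref{heron}
says that all triangles with squared sides $d_{ij}$ have the same circumradius
$\theta^{-1/2}$.

Suppose that the triple $123$ is equilateral, and freeze the other phases. Let
$b$ be the common value of its $b_{ij}$. Equation \eqref{darb} gives
$\partial_kb=-b^2\phi_k$, so $b=1/\phi$ after a translation of $\phi$. Then
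\eqref{gt} says that $\partial_i\partial_j(1/\phi)=0$. After reparametrizing
each $u_i$ we have $1/\phi=a=u_1+u_2+u_3$ and $\Gamma_{ij}=-1/a$.

By \eqref{comm}, the form $-a^{-2}\sum_i\by_i\,du_i$ is closed. Writing it as
$d(\bX/a)$ we get $\by_i=\bX-a\,\partial_i\bX$, and \eqref{comm} becomes
$\partial_i\partial_j\bX=0$. So the $\by_i$ are of the form \eqref{speeds}.
Define $g(a):=\phi^3F''$, so that $d_{12}=-a^2g(a)$. Two derivatives of
\eqref{edge} along the line give
\[
g(a)=-\tfrac12\,\operatorname{Hess}p(\by_1)\big(\bX_1'-\bX_2',\,\bX_1'-\bX_2'\big).
\]
For fixed $u_3$ the right side is a finite sum $\sum_lA_l(u_1)B_l(u_2)$. This
is Levi-Civita's functional equation \cite{lc}. Differentiating in $u_2$ shows
that all derivatives of $g$ lie in a finite-dimensional space, so $g$ is an
exponential polynomial. If $m=2$, then \eqref{heron} also holds and reads
$F'''/F''=-3/\phi$, so $g$ is constant. Thus \emph{an equilateral triple forces
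type} III.

\paragraph{Four phases.}
If $\theta\equiv0$, then $F$ is of type I. So let $\theta\neq0$ and put
$\rho:=1/\theta$. We regard $\rho$ as a function of $s$, with derivative
\[
\dot\rho=2-F''F''''/F'''^2 .
\]
Consider four phases whose triples all satisfy \eqref{heron}. At a given point
write $d_{i4}=4\rho\sin^2\beta_i$ for $i=1,2,3$, with complex angles taken
modulo $\pi$. For $A=\sin^2\alpha$, $B=\sin^2\beta$ and $C=\sin^2\gamma$ we have
\[
\prod_{\pm,\pm}\sin(\alpha\pm\beta\pm\gamma)=A^2+B^2+C^2-2(AB+BC+CA)+4ABC .
\]
So \eqref{heron} says that a signed sum of the three angles of a triple
vanishes.

Let $(i,j,k)$ run over the cyclic permutations of $(1,2,3)$. The triple $jk4$
gives
\[
d_{jk}=4\rho\sin^2\alpha_i,\qquad \alpha_i=\beta_j+\varepsilon_i\beta_k,
\qquad\varepsilon_i=\pm1 .
\]
Reversing the sign of one $\beta$ reverses two of the $\varepsilon_i$, so we
may give them a common value $\varepsilon$. If some $\beta_i=\pi/2$, a single
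$\varepsilon_i$ can also be reversed, and we then choose $\varepsilon=-1$. If
$\varepsilon=1$, the triple $123$ gives $2(\beta_1+\beta_2+\beta_3)=0$ or
$2\beta_i=0$ for some $i$, and the second option has just been excluded. Three
cases remain:
\begin{enumerate}
\item[(a)] $\varepsilon=-1$;
\item[(b)] $\varepsilon=1$ and $\sum\beta_i=\pi/2$, so that
$d_{jk}+d_{i4}=4\rho$;
\item[(c)] $\varepsilon=1$, $\sum\beta_i=0$ and all $\cos\beta_i\neq0$, so that
$d_{jk}=d_{i4}$.
\end{enumerate}

In each case $\sum\alpha_i=0$, and so $\sum\cot\alpha_j\cot\alpha_k=1$.
Differentiating \eqref{heron} and using \eqref{darb2} we get, respectively,
\begin{align*}
\partial_4\log\rho&=\sum_i\cot\alpha_j\cot\alpha_k\,\partial_4\log d_{jk},\\
\partial_4\log d_{jk}&=\frac{s_4}{2\rho}(1+\varepsilon\cot\beta_j\cot\beta_k).
\end{align*}
Therefore
\[
\dot\rho=\frac12+\frac12\sum_i\varepsilon\cot\alpha_j\cot\alpha_k
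\cot\beta_j\cot\beta_k .
\]
In case (a), with $\xi_i=\cot\beta_i$ and $\sigma=\xi_1\xi_2\xi_3$, the sum is
\[
\sum_i\frac{\xi_j\xi_k+\sigma(\xi_j+\xi_k)+\sigma^2}{(\xi_i-\xi_j)(\xi_i-\xi_k)}=1 ,
\]
so $\dot\rho=1$. In case (b) we have $\alpha_i=\pi/2-\beta_i$, each term of the
sum equals $1$, and $\dot\rho=2$. The equation $\dot\rho\equiv1$ gives type II,
and $\dot\rho\equiv2$ gives type IV.

Otherwise (c) holds on an open set. Put $b_i:=b_{jk}=b_{i4}$. Equation
\eqref{darb} now determines all four derivatives of each $b_i$. It shows that
the $b_i$ are functions of $\phi$ alone, which satisfy the Darboux--Halphen
system
\[
b_i'=b_jb_k-b_i(b_j+b_k).
\]
Relation \eqref{heron} becomes
\[
\frac{F'''}{F''}=\sum_i\Big(\frac{b_jb_k}{b_i}-2b_i\Big)=(\log b_1b_2b_3)' ,
\]
so $F''$ is proportional to $b_1b_2b_3$. The symmetric functions of the $b_i$
satisfy $e_1'=-e_2$, $e_2'=-6e_3$ and $e_3'=e_2^2-4e_1e_3$. Hence, as is
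classical \cite{chazy}, $Y=-2e_1$ solves the Chazy equation, and $Y''=-12e_3$.
This is type V, and the theorem is proved for $N=4$.

Comparing the fastest growing terms, we see that the Chazy equation has no
cubic polynomial solution. Nor has it a solution equal to an exponential plus
an affine function. So \emph{for types {\rm II} and {\rm IV}, case {\rm(c)}
cannot hold on an open set}.

\paragraph{Five phases.}
Suppose that $N\geq5$ and that $F$ is not of type I, II or III. Then no triple
is equilateral, so all triples satisfy \eqref{heron}. Also $\theta\not\equiv0$
and $\dot\rho\not\equiv1$. If $\dot\rho\equiv2$, all quadruples are in case (b)
at a generic point. Otherwise they are all in case (c). Accordingly, $d_{12}$,
$d_{13}$ and $d_{23}$ are all equal to $4\rho-d_{45}$, or all equal to
$d_{45}$. So the triple $123$ is equilateral, a contradiction.\qed

\paragraph{Observations}
\begin{enumerate}
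\item When the $d_{ij}$ are squared Euclidean distances, the cases (a), (b) and
(c) describe four points on a circle, a triangle with its orthocenter, and a
tetrahedron with congruent faces.

\item The threshold $N=5$ is optimal, because type IV is not contained in the
types I--III.

\item We do not know whether a nonlinearity of type V which is not of type III
occurs with four phases. We have not classified three-phase reductions, nor the
reductions of \eqref{family} for other operators $Q$.
\end{enumerate}

\section{Applications in Nonlinear Acoustics}

The dKP and heavenly equations are both reductions of the generalized
Khokhlov--Zabolotskaya equation
\begin{equation}\label{kz}
\phi_{t\tau}+\Delta\phi=F(\phi)_{tt},
\end{equation}
where $\Delta$ is the Laplacian in $\nu\geq2$ transverse variables. For $\nu=2$
it describes sound beams when $F$ is quadratic, and it arises in nonlinear
optics when $F$ is cubic \cite{ss}. For power nonlinearities, solutions with
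paraboloidal fronts and one arbitrary function were found in \cite{ms,ss}.
Solutions which are constant on central quadrics were described in \cite{dp},
where the resulting ODE is shown to fail the Painlev\'e test.

We consider real reductions. We identify two nonlinearities if they differ by
an affine change of $\phi$ or by an affine term, since such a term is removed
by a shear in $(t,\tau)$.

\begin{theorem}\label{t3}
The number $N$ of phases of a reduction of \eqref{kz} behaves as follows.
\begin{enumerate}
\item For $F=\phi^2$ and $F=\e^\phi$ every $N$ occurs. For $N\geq3$ and
$N\geq4$ respectively, the solutions depend on only three linear combinations
of the independent variables.
\item For $F=\phi^3/6$ the largest value of $N$ is $4$.
\item For $F=-1/(2\phi)$ the largest value of $N$ is $\nu+1$.
\item For any other nonlinear $F$ we have $N\leq4$. Moreover, $N\leq3$ if
$\nu=2$ or if $F$ is not of type {\rm V}.
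\end{enumerate}
\end{theorem}

We first prove the restrictions. Write $\by=(\bz,y_0)$, so that
$p=|\bz|^2+y_0$. Then $d_{ij}=|\bz_i-\bz_j|^2$, and all triples satisfy
\eqref{heron}. For $N\geq3$ this forces $F'''\geq0$. With this sign, the types
I--IV reduce to the four nonlinearities named in the theorem.

In case (c) the Gram determinant of the vectors $\bz_i-\bz_4$ is
\[
\frac12\prod_i(d_{j4}+d_{k4}-d_{i4})\neq0 ,
\]
so this case requires $\nu\geq3$. Together with \S 3, this proves statement 4
and the upper bound in statement 2. For $F=-1/(2\phi)$ we have $\dot\rho=2/3$,
so every quadruple is in case (c). Thus $N\geq4$ requires $\nu\geq3$. If
$N\geq5$, all the $d_{ij}$ coincide and the $\bz_i$ form a regular simplex. In
all cases $N\leq\nu+1$.

For $F=\phi^2$ we have $\theta=0$, so the $\bz_i$ are collinear. Their line
does not depend on $u$, because by \eqref{comm} each $\partial_k$ moves two of
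the points along it. For $F=\e^\phi$ and $N\geq4$, case (a) shows that the
$\bz_i$ lie on a circle. On a circle $s-|\bz|^2$ is an affine function of
$\bz$, so the $\by_i$ lie in a plane. This plane does not depend on $u$,
because each $\partial_k$ moves three of the points within it. In both cases
the covectors $(1,\by_i)$ span a fixed three-dimensional space. Since the dKP
and heavenly equations supply every $N$, statement 1 follows. It remains to
construct the reductions which attain the bounds in statements 2 and 3.

\paragraph{The reciprocal nonlinearity.}
Let $\bv_1,\dots,\bv_{\nu+1}$ be the vertices of a regular simplex with unit
edges in $\R^\nu$. Take $G=-a^2/2$ and $\bX_j=(u_j\bv_j,-u_j^2/2)$. If
$\sum c_j=a$, then
\[
p(\by(c))=\frac12\sum_j(u_j-c_j)^2+\sum_j\Big(c_ju_j-\frac{u_j^2}2\Big)
=\frac{a^2}2-e_2(c),
\]
which is \eqref{cond}. From now on $\bx$ denotes the transverse variables. By
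Theorem \ref{t1}, the equation
\[
\phi_{t\tau}+\Delta\phi+\Big(\frac1{2\phi}\Big)_{tt}=0
\]
has the solutions $\phi=1/a$ given by
\[
t+\sum_{j=1}^{\nu+1}\Big(u_j\,\bv_j\cdot\bx-\frac{\tau u_j^2}2+h_j(u_j)\Big)
=a\big(\bv_i\cdot\bx-\tau u_i+h_i'(u_i)\big),
\]
with $\nu+1$ arbitrary functions.

\paragraph{The cubic nonlinearity.}
It is enough to take $\nu=2$ and to identify $\bz$ with a complex number $z$.
Consider the real function
\[
\Lambda(z)=\frac{z^3+\bar z^3}3-\phi z\bar z-vz-\bar v\bar z-\mu,\qquad
\phi,\mu\in\R,\quad v\in\mathbb C .
\]
Its critical points satisfy
\begin{equation}\label{crit}
z^2=\phi\bar z+v .
\end{equation}
For $\phi=1$ and $v=0$ they are $0$ and the cube roots of unity. These four
points are nondegenerate and do not lie on a circle. For nearby parameters we
therefore have four critical points $z_i$, and the critical values
$u_i=\Lambda(z_i)$ are local coordinates on the space of $(\phi,v,\mu)$.

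Subtracting two of the equations \eqref{crit} gives
\begin{equation}\label{diff}
(z_i+z_j)(z_i-z_j)=\phi(\bar z_i-\bar z_j),
\end{equation}
so $|z_i+z_j|=\phi$. The function $\partial_j\Lambda$ equals $1$ at $z_j$ and
vanishes at the other three critical points. Hence
\[
\partial_j\Lambda=-\phi_j\big(|z+z_j|^2-\phi^2\big),
\]
which shows that $\phi_j\neq0$ and $\partial_jv=\phi_j\bar z_j$.
Differentiating \eqref{crit}, we get
\[
2z_i\,\partial_jz_i-\phi\,\partial_j\bar z_i=\phi_j(\bar z_i+\bar z_j).
\]
For $i\ne j$, \eqref{diff} shows that the unique solution of this equation is
\[
\partial_jz_i=\frac{\phi\phi_j}{\bar z_i-\bar z_j}=\Gamma_{ij}(z_j-z_i),\qquad
\Gamma_{ij}:=-\frac{\phi\phi_j}{|z_i-z_j|^2}.
\]
It follows that $\by_i:=(z_i,\phi^2/2-|z_i|^2)$ satisfies \eqref{comm}, and
$p(\by_i)=\phi^2/2=F'(\phi)$. The compatibility of the equations for $v$ gives
$\phi_{ij}=2\Gamma_{ij}\phi_i=2\Gamma_{ji}\phi_j$.

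Let $y^\alpha_i$ be the components of $\by_i$, and let $x_\alpha$ run over
$x_1,x_2,\tau$. The last relation and \eqref{comm} show that the forms
$\sum_i\phi_iy_i^\alpha\,du_i$ and $\sum_i\phi_iy_i^\alpha y_i^\beta\,du_i$ are
closed. Call their primitives $U^\alpha$ and $U^{\alpha\beta}$. On solutions of
\eqref{flows} we have $\phi_{x_\alpha}=U^\alpha_t$ and
$U^\alpha_{x_\beta}=U^{\alpha\beta}_t$. Hence $\phi_{t\tau}+\Delta\phi=U_{tt}$
for a function $U$ with $\partial_iU=p(\by_i)\phi_i=\partial_iF$. So we have a
four-phase reduction of
\begin{equation}\label{cubic}
\phi_{t\tau}+\phi_{x_1x_1}+\phi_{x_2x_2}=\tfrac16(\phi^3)_{tt}.
\end{equation}
This completes the proofs of Theorems \ref{t2} and \ref{t3}.\qed

\medskip

Since $\Gamma_{ij}=\frac12\partial_j\log|\phi_i|$, this reduction is
semi-Hamiltonian. By \cite{tsarev}, its solutions with all
$\partial_tu_i\neq0$ are given by the hodograph relations
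\[
t+x_1\operatorname{Re}z_i+x_2\operatorname{Im}z_i
+\tau\Big(\frac{\phi^2}2-|z_i|^2\Big)=w_i(u),\qquad i=1,\dots,4 .
\]
Here $w$ is any solution of the linear system
$\partial_jw_i=\Gamma_{ij}(w_j-w_i)$, and it depends on four arbitrary
functions of one variable. The four covectors $(1,\by_i)$ are linearly
independent, in contrast with statement 1 of Theorem \ref{t3}.

The four-component system itself is not new. The function $\Lambda$ is the
unfolding of the $D_4$ singularity, and the flows belong to the hierarchy of
its Frobenius manifold \cite{dubrovin}. Equation \eqref{cubic} has the form of
the dispersionless limit of the lowest bilinear equation in the $D_4$ hierarchy
of Kac and Wakimoto \cite{kw}. Theorems \ref{t2} and \ref{t3} show that a fifth
phase is impossible for this nonlinearity, in any order and dimension. They
also show that, for $\nu=2$, it is the only nonlinearity in \eqref{kz} with a
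four-phase reduction that does not come from three variables.

\end{document}
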